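\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Lbar}{\overline{\mathcal{L}}}
\newcommand{\Lup}{\mathcal{L}_{\geq 2}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spann}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\newtheorem*{introChow}{Theorem \ref{thm:chow}}
\newtheorem*{introTorelli}{Corollary \ref{cor:torelli}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title{Recovering a Matroid from its Cohomology Ring}
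\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the isomorphism problem for the singular cohomology rings and the Chow
rings of matroids. The integral singular cohomology ring is a complete invariant
of simple matroids. The same holds rationally with exactly one exception: a
finite projective plane cannot be distinguished from its dual plane. In rank at
least four, two Chow rings are isomorphic if and only if the posets of flats of
rank at least two are isomorphic. As an application, we prove a Torelli theorem
for wonderful varieties.
\end{abstract}

\maketitle

\section{Introduction}

The Bergman fan $\Sigma_M$ of a loopless matroid $M$ defines a smooth toric
variety $X_{\Sigma_M}$, and with it two graded rings. The first is the
\textit{Chow ring} of Feichtner and Yuzvinsky \cite{FY},
\begin{equation}\label{eq:chow}
A^\bullet(M)=\frac{\Q[x_F : F \text{ a proper, non-empty flat}]}
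{(x_Fx_G : F,G \text{ incomparable})+
\big(\sum_{F\ni i}x_F-\sum_{F\ni j}x_F : i,j\in E\big)},
\end{equation}
where $E$ is the ground set. It is the setting for the Hodge theory of
Adiprasito, Huh, and Katz \cite{AHK}. The second is the \textit{singular
cohomology ring} $\HH^\bullet(M):=\HH^\bullet(X_{\Sigma_M};\Q)$, which contains
the first. It was introduced by Binder \cite{Bin}, who found its top degree and
showed that the M\"obius invariant of $M$ is its top Betti number. More is known
for uniform matroids \cite{Bin2,BV}.

A basic question about either ring is how much of the matroid it remembers. The
generators in \eqref{eq:chow} are indexed by flats, but an isomorphism of rings
need not respect them. For example, the Chow ring of a rank three matroid
remembers only the number of flats of rank two. The Orlik--Solomon algebra, the
other cohomology ring attached to a matroid, does not even determine the Tutte
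polynomial \cite{EF}.

\subsection{Main results}
We answer this question for both rings, with no realizability hypothesis. All
ring isomorphisms are graded, but they are not assumed to preserve the weight
filtration, the degree map, or an ample cone.

\begin{introMain}
Let $M$ and $M'$ be loopless matroids.
\begin{enumerate}
\item The rings $\HH^\bullet(X_{\Sigma_M};\Z)$ and
$\HH^\bullet(X_{\Sigma_{M'}};\Z)$ are isomorphic if and only if $|E|=|E'|$ and
the simplifications of $M$ and $M'$ are isomorphic.
\item The rings $\HH^\bullet(M)$ and $\HH^\bullet(M')$ are isomorphic if and
only if $|E|=|E'|$ and the simplifications are either isomorphic or dual
projective planes.
\end{enumerate}
\end{introMain}

Thus every property of a simple matroid, including its realizability over each
field, is determined by the integral cohomology ring of $X_{\Sigma_M}$. Moreover,
two of these varieties with isomorphic integral cohomology rings are isomorphic.
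This is a statement of \textit{cohomological rigidity}. Smooth complete toric
varieties are determined by their equivariant cohomology algebras \cite{Mas}, and
rigidity for ordinary cohomology is known in special families \cite{BEMPP,FMW},
but in general it fails even up to homotopy \cite{FGIL}.

The Chow ring remembers slightly less. Write $\Lup(M)$ for the poset of flats of
rank at least two, and set $\PG(r-1,1):=U_{r,r}$. An isomorphism of these posets
induces an isomorphism of Chow rings. We call such a map, composed with a
rescaling of $A^1$, \textit{standard}.

\begin{introChow}
Let $M$ and $M'$ be simple matroids of rank $r\geq4$. Then
$A^\bullet(M)\cong A^\bullet(M')$ if and only if $\Lup(M)\cong\Lup(M')$.
Moreover, every isomorphism of the Chow rings is standard, unless
$\Lup(M)\cong\Lup(\PG(r-1,q))$ with $q$ a prime power or $q=1$.
\end{introChow}

The closest earlier result is due to Shaw and Werner \cite{SW}. They proved that
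an isomorphism between the \textit{fans} $\Sigma_M$ and $\Sigma_{M'}$ of simple,
non-Boolean matroids comes from a matroid isomorphism. Their proof uses the
induced map of Chow rings, which permutes the $x_F$ by construction. For us, the
main difficulty is to locate these generators in the abstract ring.

For realizable matroids we obtain a geometric consequence.

\begin{introTorelli}
Let $Y\to\mathbb{P}^{r-1}$ and $Y'\to\mathbb{P}^{r-1}$ be the maximal wonderful
varieties of essential, non-Boolean hyperplane arrangements over an algebraically
closed field, with $r\geq4$. Then every isomorphism $Y\to Y'$ is induced by a
projective linear map which matches the centers of the blow-ups.
\end{introTorelli}

For related results on the arrangement of all rational hyperplanes over a finite
field, see \cite{RTW,Lan}.

\subsection{Outline}
Section \ref{sec:background} fixes notation, and Section \ref{sec:coincidences}
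constructs the isomorphisms that our theorems must allow. In Section
\ref{sec:commuting}, we recover the flats of ranks $2,\dots,r-2$ from the Chow
ring by classifying \textit{commuting} Minkowski weights. Section \ref{sec:chow}
recovers the hyperplanes and proves Theorem \ref{thm:chow}. In Section
\ref{sec:higher}, we use the top cohomology to recover the points when $r\geq4$.
Rank three requires a different argument, given in Section \ref{sec:three}.
Section \ref{sec:classification} completes the proof of Theorem \ref{thm:main}.

\section{Background and notation}\label{sec:background}

\subsection{Matroids}
We follow \cite{Oxl}. Until Section \ref{sec:classification}, $M$ is a simple
matroid of rank $r\geq3$ on a set $E$ of size $n$. Primes mark the corresponding
objects for a second simple matroid $M'$. We write $\Lbar(M)$ for the set of
proper, non-empty flats, $m_F$ for the number of flats covering $F$, and $\mu$
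for the unsigned M\"obius invariant. Flats of rank $1$, $2$, $3$, $r-2$, and
$r-1$ are \textbf{points}, \textbf{lines}, \textbf{planes}, \textbf{colines}, and
\textbf{hyperplanes}. A flat $F$ is \textbf{middle} if $2\leq\rk F\leq r-2$.

Let $e_S=\sum_{i\in S}e_i$ and $N=\Q^E/\Q e_E$. The vectors $e_F$ along a chain
in $\Lbar(M)$ are linearly independent in $N$, and they span the cones of
$\Sigma_M$. Let $\ell_i$ be the basis dual to the $e_i$, and put
\[
D(S)=\spann(\ell_i-\ell_j : i,j\in S)\subseteq N^\vee=D(E).
\]

\subsection{Chow rings and Minkowski weights}
The ring $A^\bullet(M)$ satisfies Poincar\'e duality with respect to a map
$\deg\colon A^{r-1}(M)\to\Q$, which equals $1$ on the monomial of each maximal
chain \cite{AHK}. The class $\alpha=\sum_{F\ni i}x_F$ and the $x_F$ with
$\rk F\geq2$ form a basis of $A^1(M)$.

The dual of $A^1(M)$ is the space $\MW(M)$ of one-dimensional \textbf{Minkowski
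weights}. These are the functions $u\colon\Lbar(M)\to\Q$ with $\sum u_Fe_F=0$ in
$N$, paired by $u(x_F)=u_F$. Let $\delta_F$ be the indicator function of $F$,
with $\delta_E=0$. We use the weights
\[
p_F=\sum_{i\in F}\delta_i-\delta_F\quad(\rk F\geq2),\qquad
q_F=\sum_{G\gtrdot F}\delta_G-(m_F-1)\delta_F\quad(1\leq\rk F\leq r-2).
\]
The $p_F$ form the basis dual to $\alpha$ and the $-x_F$. For middle $F$,
\begin{equation}\label{eq:pq}
q_F=p_E-\sum_{G\gtrdot F}p_G+(m_F-1)p_F.
\end{equation}

\begin{lem}\label{lem:ann}
For $F\in\Lbar(M)$, let $I_F\subseteq A^1(M)$ be the span of the $x_G$ with $G$
incomparable to $F$. Then,
\begin{enumerate}
\item the ideal $\Ann(x_F)$ is generated by $I_F$;
\item the elements of $A^1(M)$ annihilated by $I_F$ are the multiples of $x_F$;
\item $x_Fx_G\neq0$ whenever $F$ and $G$ are comparable or equal.
\end{enumerate}
\end{lem}

\begin{proof}
The quotient $A^\bullet(M)/(I_F)$ is the Chow ring of the star of the ray $e_F$,
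which is $A^\bullet(M|F)\otimes A^\bullet(M/F)$; see \cite{AHK,BHMPW}. It has
Poincar\'e duality in degree $r-2$. Its quotient $A^\bullet(M)/\Ann(x_F)$ is
non-zero in that degree, so the two rings agree. This is (1), and (2) follows
because $\Ann(\Ann(x_F))=(x_F)$ in a Poincar\'e duality algebra. For (3),
distinct comparable flats extend to a maximal chain. Finally, $x_F\notin I_F$,
since $p_F$ (or $q_F$, if $F$ is a point) vanishes on $I_F$ but not on $x_F$.
\end{proof}

\subsection{Koszul homology}
Let $\Q[\Sigma_M]=\Q[x_F]/(x_Fx_G : F,G\text{ incomparable})$. By Franz's theorem
\cite[Theorem 1.2]{Fra}, $\HH^\bullet(M)$ is the homology of the differential
graded algebra
\[
\Q[\Sigma_M]\otimes{\textstyle\bigwedge^\bullet}N^\vee,\qquad
dx_F=0,\qquad dt=\sum_F\langle t,e_F\rangle x_F\quad(t\in N^\vee),
\]
where $x_F$ has degree $2$ and $t$ has degree $1$. The $e_F$ span $N$, so $d$ is
injective on $1\otimes\bigwedge^{>0}N^\vee$. Hence $\HH^1(M)=0$,
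$\HH^2(M)=A^1(M)$, and $A^\bullet(M)$ is the subring generated by $\HH^2(M)$.
Reducing modulo the linear forms $dt$ gives a ring homomorphism
\[
\pi\colon\HH^\bullet(M)\longrightarrow
A^\bullet(M)\otimes{\textstyle\bigwedge^\bullet}N^\vee ,
\]
which sends classes of positive degree into
$A^{>0}(M)\otimes\bigwedge^\bullet N^\vee$.

Let $T_F\subseteq N^\vee$ be the annihilator of all $e_G$ with $G$ comparable or
equal to $F$. For $\zeta\in\bigwedge^\bullet T_F$, the element $x_F\otimes\zeta$
is a cycle, and its class is annihilated by $I_F$. For a maximal chain
$\mathcal F=(F_1<\dots<F_{r-1})$, put $F_r=E$ and
$D_k=D(F_{k+1}\setminus F_k)\subseteq T_{F_k}$. We define
\[
z_{\mathcal F}=\prod_{k=1}^{r-1}(x_{F_k}\otimes\det D_k)\in\HH^{n+r-2}(M),
\]
where $\det$ denotes a generator of the top exterior power.

\begin{lem}\label{lem:top}
The top non-zero degree of $\HH^\bullet(M)$ is $n+r-2$. In that degree,
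$\HH^\bullet(M)$ has dimension $\mu$, it is spanned by the classes
$z_{\mathcal F}$, each of which is non-zero, and $\pi$ is injective.
\end{lem}

\begin{proof}
The degree and dimension are given by \cite[Theorem 6.6]{Bin}. The space
$\bigoplus D_k$ is the annihilator of the $e_{F_k}$. So, identifying
$A^{r-1}(M)\otimes\bigwedge^{n-r}N^\vee$ with $\bigwedge^{r-1}N$, the element
$\pi(z_{\mathcal F})$ is a non-zero multiple of
$e_{F_1}\wedge\dots\wedge e_{F_{r-1}}$. These wedges span a space of dimension
$\mu$ by \cite[Theorem 4]{Zha}, and the remaining claims follow.
\end{proof}

In particular, the ring $\HH^\bullet(M)$ determines $r$, $n$, and $\mu$.

Every class in $\HH^3(M)$ is represented by a sum $z=\sum_Fx_F\otimes t_F$ with
$t_F\in N^\vee$. Such a sum is a cycle exactly when
\begin{equation}\label{eq:cycle}
\langle t_F,e_G\rangle+\langle t_G,e_F\rangle=0
\quad\text{for $F,G$ comparable or equal.}
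\end{equation}
Consequently, for every $G\in\Lbar(M)$ we have, in $A^2(M)$,
\begin{equation}\label{eq:contract}
\langle\pi(x_Gz),e_G\rangle=\sum_F\langle t_F,e_G\rangle x_Gx_F
=-x_G\sum_F\langle t_G,e_F\rangle x_F=0 .
\end{equation}

\section{Matroids with isomorphic rings}\label{sec:coincidences}

In this section, we describe two ways in which different matroids can have the
same ring. The first is a rewriting of the presentation in \cite{FY}; compare
\cite{BES}.

\begin{prop}\label{prop:upper}
An isomorphism $F'\mapsto F$ from $\Lup(M')$ to $\Lup(M)$ induces an isomorphism
$A^\bullet(M')\to A^\bullet(M)$ with $x_{F'}\mapsto x_F$ and
$\alpha'\mapsto\alpha$.
\end{prop}

\begin{proof}
Put $x_E=-\alpha$ and $\sigma_G=\sum_{F\geq G}x_F$ for $G\in\Lup(M)$. The linear
relations eliminate $x_i=-\sum_{F>i}x_F$. Modulo the products of incomparable
elements of $\Lup(M)$, the relation $x_ix_F$ for $i\notin F\in\Lup(M)$ becomes
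$-x_F\sigma_{F\vee i}$. Modulo these as well, $x_ix_j$ becomes
$\sigma_{i\vee j}^2$. So the relations are $x_Fx_G$ for $F,G$ incomparable,
$x_F\sigma_G$ for $F\lessdot G$, and $\sigma_L^2$ for $L$ minimal. They depend
only on $\Lup(M)$.
\end{proof}

\begin{example}
For $q\geq2$, deleting a point from $\PG(r-1,q)$ does not change $\Lup$. Thus the
Chow ring fails to be a complete invariant in every rank $r\geq3$.
\end{example}

The second is a cohomological analogue of Langer's inseparable Cremona
transformation \cite{Lan}, valid also for non-Desarguesian planes.

\begin{prop}\label{prop:dual}
Let $M$ be a projective plane of order $q$, and let $M^{\mathrm{op}}$ be the dual
plane, obtained by exchanging points and lines. There is an isomorphism
$\HH^\bullet(M)\to\HH^\bullet(M^{\mathrm{op}})$ with $x_i\mapsto qx_i$ and
$x_L\mapsto x_L$ for the points $i$ and lines $L$ of $M$.
\end{prop}

\begin{proof}
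These formulas define an isomorphism
$\Q[\Sigma_M]\to\Q[\Sigma_{M^{\mathrm{op}}}]$. For $t\in N^\vee$, put
$s_L=\sum_{i\in L}t_i$. Then $\sum_Ls_L=0$ and $\sum_{L\ni i}s_L=qt_i$. Hence
$t\mapsto s$ is an isomorphism between the two spaces $N^\vee$, and
$dt=\sum t_ix_i+\sum s_Lx_L$ is sent to $ds$. The Koszul algebras are therefore
isomorphic.
\end{proof}

\begin{example}
The Hall plane of order $9$ is not self-dual \cite{HP}. This gives two
non-isomorphic simple matroids on $91$ elements with the same rational singular
cohomology ring.
\end{example}

\section{Middle flats via commuting weights}\label{sec:commuting}

In this section and the next, we assume $r\geq4$. We characterize the middle
flats using only the multiplication $A^1\times A^1\to A^2$. The approach is
similar in spirit to Falk's use of resonance to distinguish Orlik--Solomon
algebras \cite{Fal}.

\begin{definition}
A symmetric bilinear form on $A^1(M)$ is \textbf{admissible} if it factors
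through multiplication to $A^2(M)$. Equivalently, it vanishes on $(x_F,x_G)$ for
all incomparable $F,G$. Two weights $u,v$ \textbf{commute} if
$u\otimes v+v\otimes u$ is admissible. A \textbf{commuting pair} is a pair of
non-zero subspaces $U,V\subseteq\MW(M)$ such that each $u\in U$ commutes with
each $v\in V$.
\end{definition}

Let $u,v$ be non-zero commuting weights, and let $\Gamma$ be the graph on
$\supp u\cup\supp v$ which joins incomparable flats. As for any incomparability
graph, the components of $\Gamma$ are totally ordered: every flat in an earlier
component lies below every flat in a later one.

The non-zero vectors $(u_F,v_F)\in\Q^2$ at adjacent vertices are orthogonal for
the hyperbolic form. A component with more than one vertex is therefore of one of
two kinds. In an \textbf{isotropic} component, all vectors lie on one coordinate
axis, so $u$ or $v$ vanishes there. Otherwise, the vectors lie on two distinct
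lines through the origin, and adjacent vertices use different lines.

\begin{lem}\label{lem:components}
At least two components of $\Gamma$ have more than one vertex.
\end{lem}

\begin{proof}
No non-zero weight is supported on a chain, so there is at least one such
component $C$. Suppose it is the only one. If $C$ is isotropic, then $u$ or $v$
is supported on a chain. Otherwise, take a combination of $u$ and $v$ which
vanishes on exactly one of the two lines. The flats of $C$ on the other line are
pairwise comparable, so this combination is a non-zero weight supported on a
chain. Both cases are impossible.
\end{proof}

For a middle flat $F$, let $U_F$ and $V_F$ be the spaces of weights supported on
flats $\leq F$ and $\geq F$, respectively. They form a commuting pair. The space
$U_F$ has basis $\{p_G\}_{G\leq F}$, and $V_F$ contains the independent weights
$\{q_G\}_{G\geq F}$. We have $\dim U_F=1$ exactly when $F$ is a line, and
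$\dim V_F=1$ exactly when $F$ is a coline. Moreover,
\[
U_F\oplus V_F=I_F^\perp .
\]
Indeed, if $u$ is supported on flats comparable to $F$, then
$\sum_{G<F}u_Ge_G=ce_F$ in $\Q^E$ for some $c$. So
$\sum_{G<F}u_G\delta_G-c\delta_F$ lies in $U_F$, and its difference with $u$ lies
in $V_F$.

\begin{lem}\label{lem:pairs}
Let $(U,V)$ be a commuting pair. Then $U+V\subseteq I_F^\perp$ for some middle
flat $F$. If $U+V=I_F^\perp$, then $\{U,V\}=\{U_F,V_F\}$.
\end{lem}

\begin{proof}
Choose $u\in U$ and $v\in V$ with maximal supports, and let $C<C'$ be two
components as in Lemma \ref{lem:components}. The join $F$ of $C$ is comparable to
every vertex of $\Gamma$. It lies above two incomparable flats and below two
others, so it is middle. This proves the first claim.

If $U+V=I_F^\perp$, the vertices of $\Gamma$ are all the flats of $\Lbar(M)$
comparable to $F$. The proper part of a geometric lattice of rank at least two
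has a connected incomparability graph, since the atoms are pairwise incomparable
and each proper flat misses an atom. So the components are the flats below $F$,
the singleton $\{F\}$, and the flats above $F$.

The lower component is isotropic. Indeed, it contains a triangle if $\rk F\geq3$,
and its vectors are all equal if $\rk F=2$. The same argument applies to the
upper component. Neither $u$ nor $v$ vanishes on both. After exchanging $U$ and
$V$ if necessary, we get $U\subseteq U_F$ and $V\subseteq V_F$, and hence
equality.
\end{proof}

\begin{prop}\label{prop:middle}
Let $f\colon A^\bullet(M')\to A^\bullet(M)$ be an isomorphism, and define
$f_*\colon\MW(M')\to\MW(M)$ by $f_*u=u\circ f^{-1}$. There is a bijection
$F'\mapsto F$ of middle flats such that $f(x_{F'})\in\Q^\times x_F$ and $f_*$
carries $\{U_{F'},V_{F'}\}$ to $\{U_F,V_F\}$.
\end{prop}

\begin{proof}
The $x_F$ for middle $F$ are linearly independent, so by Lemma \ref{lem:ann}(2)
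there are no inclusions among the corresponding $I_F$. By Lemma \ref{lem:pairs},
the $I_F^\perp$ are then exactly the maximal subspaces of the form $U+V$ for a
commuting pair. Since $f_*$ identifies the commuting pairs, it matches these
subspaces. Now apply Lemma \ref{lem:ann}(2) and the second part of Lemma
\ref{lem:pairs}.
\end{proof}

\section{Isomorphisms of Chow rings}\label{sec:chow}

Fix $f$ as in Proposition \ref{prop:middle}. We call $F'$ and $F$
\textbf{partners}. We say $F'$ is \textbf{straight} if $f_*U_{F'}=U_F$, and
\textbf{reversed} if $f_*U_{F'}=V_F$. If a line $L'$ is straight, its partner $F$
is a line and $f_*p_{L'}=\lambda_{L'}p_F$. If it is reversed, $F$ is a coline and
$f_*p_{L'}=\lambda_{L'}q_F$. In both cases $\lambda_{L'}\neq0$.

\begin{lem}\label{lem:quadric}
Let $G'$ be $E'$ or a hyperplane of $M'$, and let $w=f_*p_{G'}$. Then $w$
vanishes on middle flats. For distinct points $i,j$ and distinct hyperplanes
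$H,K$ of $M$,
\begin{enumerate}
\item $w_iw_H=0$ if $i\notin H$;
\item $w_iw_j\neq0$ if and only if $i\vee j$ is the partner of a straight line
$L'\leq G'$;
\item $w_Hw_K\neq0$ if and only if $H\cap K$ is the partner of a reversed line
$L'\leq G'$, and in that case $w_Hw_K=\lambda_{L'}^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim holds for $p_{G'}$, hence for $w$. Two points of $G'$ lie on
exactly one line, so the form
\[
p_{G'}\otimes p_{G'}-\sum_{\text{lines }L'\leq G'}p_{L'}\otimes p_{L'}
\]
is admissible. Its image under $f_*$ is admissible too. Evaluate that image at
$(x_i,x_H)$, $(x_i,x_j)$, and $(x_H,x_K)$.
\end{proof}

\begin{lem}\label{lem:straight}
Either all middle flats are reversed, or all are straight and $f$ is standard.
\end{lem}

\begin{proof}
Any two lines of $M'$ are linked by a sequence in which consecutive lines are
coplanar. Suppose $r\geq5$. Then the poset of middle flats is connected. No $U_F$
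contains or is contained in a $V_G$, because only $U_F$ involves points and only
$V_G$ involves hyperplanes. Since $F'\leq G'$ implies $U_{F'}\subseteq U_{G'}$,
comparable flats have the same type.

Suppose $r=4$, and that a plane contains a straight line and a reversed line,
with partners $L_1$ and $L_2$. By Lemma \ref{lem:quadric}, every point of $L_1$
lies in every hyperplane containing $L_2$. This forces $L_1=L_2$, which is
absurd. So in every rank all middle flats have the same type.

Assume they are straight. For middle $G'$, the weight $f_*p_{G'}$ lies in $U_G$
and vanishes on the other middle flats, so it is a multiple of $p_G$. For $G'$ a
hyperplane or $E'$, the weight $f_*p_{G'}$ is a combination of $p_E$ and the
$p_H$. At most one $p_H$ occurs by Lemma \ref{lem:quadric}(3), and if one does,
then $p_E$ does not, by (1). We obtain a bijection $G'\mapsto G$ from $\Lup(M')$
to $\Lup(M)$ with $f_*p_{G'}=c_Gp_G$.

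For lines, $L'\leq G'$ if and only if $L\leq G$. This follows from Lemma
\ref{lem:quadric}(2), or, for middle $G'$, from the inclusions among the spaces
$U_F$. So the bijection is an isomorphism of posets. Finally, for middle $F$, the
weight $f_*q_{F'}\in V_F$ vanishes on points. Evaluating \eqref{eq:pq} at points
outside $F$ gives $c_G=c_E$ for $G\gtrdot F$, and then a point of $F$ gives
$c_F=c_E$. Thus $f$ is standard.
\end{proof}

To treat the reversed case we need two facts from incidence geometry. The
\textbf{pencil} $\mathcal P_i$ of a point $i$ is the set of lines containing it.

\begin{lem}\label{lem:pencil}
Suppose $\Lup(M)$ and $\Lup(M')$ are identified. If pencils $\mathcal P_i$ and
$\mathcal P_{i'}$ share two lines, then they are equal.
\end{lem}

\begin{proof}
Let $L_1,L_2$ be shared lines. A line $L$ outside the plane $L_1\vee L_2$ lies in
$\mathcal P_i$ if and only if it is coplanar with both $L_1$ and $L_2$, for in
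that case $L=(L\vee L_1)\cap(L\vee L_2)$. The same holds for $\mathcal P_{i'}$.
So the pencils agree outside $L_1\vee L_2$, where they share a line $L_3$ because
$r\geq4$. They likewise agree outside $L_1\vee L_3$, and $L_1$ is the only line
in both planes.
\end{proof}

In a symmetric $2$-$(v,k,\lambda)$ design, the \textit{line} through two points
is the intersection of the blocks containing both. The Dembowski--Wagner theorem
\cite{DW} states that if $\lambda\geq2$, $k\leq v-2$, and every line meets every
block, then the design consists of the points and hyperplanes of a projective
space over a finite field. If $k=v-1$, it consists of the points and hyperplanes
of a Boolean matroid.

\begin{lem}\label{lem:reversed}
Suppose all middle flats are reversed. Then $M$ and $M'$ are isomorphic to
restrictions of the same $P=\PG(r-1,q)$, with $q$ a prime power or $1$, in such a
way that $\Lup(M)=\Lup(P)=\Lup(M')$. If $f$ is induced by an isomorphism of
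integral Chow rings, then $q=1$.
\end{lem}

\begin{proof}
The hypothesis also holds for $f^{-1}$, so we may argue symmetrically. The
partner bijection reverses order and exchanges lines with colines. For
hyperplanes, write $H\sim H'$ if there are partners $F\leq H$ and $F'\leq H'$.
Here $F$ may always be enlarged to a coline.

Let $w=f_*p_{E'}$. By Lemma \ref{lem:quadric}(3), $w_H\neq0$ for all $H$, and so
any two hyperplanes of $M$ meet in a coline. The same lemma shows that
$(f_*p_{H'})_H\neq0$ exactly when $H\sim H'$, and that, for $H\neq K$,
\begin{equation}\label{eq:two}
H\sim H'\text{ and }K\sim H'\iff\text{the partner of }H\cap K\text{ lies in }H'.
\end{equation}
There are at least three $H\sim H'$, and the ratios $(f_*p_{H'})_H/w_H$ have
pairwise products $1$. So they equal a common sign $\epsilon_{H'}$. Therefore,
for some scalars $\kappa$ and $\kappa_{H'}$,
\[
f_*p_{E'}=\kappa p_E-\sum_Hw_Hp_H,\qquad
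f_*p_{H'}=\epsilon_{H'}\Big(\kappa_{H'}p_E-\sum_{H\sim H'}w_Hp_H\Big).
\]
Define $w'$ and $\epsilon_H$ in the same way from $f^{-1}$, and put
$a_H=\epsilon_Hw_H$ and $a'_{H'}=\epsilon_{H'}w'_{H'}$. Applying $f_*^{-1}$ and
evaluating at hyperplanes gives, for $K'\neq H'$,
\[
\kappa=\sum_{H\sim H'}a_H,\qquad
\kappa_{H'}=\sum_{H\sim H',\,H\sim K'}a_H,\qquad
a'_{H'}(\kappa-\kappa_{H'})=1 .
\]
By the second equation, $\kappa_{H'}$ does not depend on $H'$. By the third,
$a'_{H'}$ is a constant $a'$. Symmetrically, $a_H$ is a constant $a$.

Regard the hyperplanes of $M'$ as points and those of $M$ as blocks. Each point
lies in the same number $k$ of blocks, each pair of points lies in the same
number $\lambda$, and
\begin{equation}\label{eq:order}
aa'(k-\lambda)=1 .
\end{equation}
The dual statements also hold. So the incidence matrix has full row rank and full
column rank, and we have a symmetric design.

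Two points meet in a coline $L'$ of $M'$, whose partner is a line $L$ of $M$. By
the symmetric version of \eqref{eq:two}, the blocks through both points are the
$H\geq L$. Hence $\lambda\geq2$. As $L$ is the intersection of these $H$, the
line of the design through the two points is $\{H' : H'\geq L'\}$. It meets every
block. Indeed, if $H\not\geq L$, then $f_*q_{L'}\in U_L$ and $f_*p_{L'}\in V_L$
vanish at $H$, so \eqref{eq:pq} gives
\[
\sum_{H'\geq L'}(f_*p_{H'})_H=w_H\neq0 .
\]

By Dembowski--Wagner, the design comes from a projective or Boolean geometry $P$.
We have matched the lines and hyperplanes of $M$ with those of $P$, preserving
containment. Flats of rank at least two, viewed as sets of lines, are the
non-empty intersections of hyperplanes. So $\Lup(M)\cong\Lup(P)$ and
$P=\PG(r-1,q)$. The dual design has the same parameters, so the same holds for
$M'$.

Two lines through a point of $M$ are coplanar, so they meet in $P$. By Lemma
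\ref{lem:pencil}, every pencil of $M$ is a pencil of $P$. This realizes $M$, and
likewise $M'$, as a restriction of $P$. If $f$ is integral, then $a$ and $a'$ are
integers, and \eqref{eq:order} forces $q^{r-2}=k-\lambda=1$.
\end{proof}

\begin{thm}\label{thm:chow}
Let $M$ and $M'$ be simple matroids of rank $r\geq4$. Then
$A^\bullet(M)\cong A^\bullet(M')$ if and only if $\Lup(M)\cong\Lup(M')$.
Moreover, every isomorphism of the Chow rings is standard, unless
$\Lup(M)\cong\Lup(\PG(r-1,q))$ with $q$ a prime power or $q=1$.
\end{thm}

\begin{proof}
Combine Proposition \ref{prop:upper} with Lemmas \ref{lem:straight} and
\ref{lem:reversed}.
\end{proof}

The maximal wonderful variety of an arrangement is obtained by blowing up the
intersections of codimension at least two, in order of increasing dimension. Its
Chow ring is the integral form of \eqref{eq:chow}, where $\alpha$ is the
hyperplane class and the $x_F$ with $\rk F\geq2$ are the exceptional divisors
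\cite{DCP,FY}.

\begin{cor}\label{cor:torelli}
Let $Y\to\mathbb{P}^{r-1}$ and $Y'\to\mathbb{P}^{r-1}$ be the maximal wonderful
varieties of essential, non-Boolean hyperplane arrangements over an algebraically
closed field, with $r\geq4$. Then every isomorphism $Y\to Y'$ is induced by a
projective linear map which matches the centers of the blow-ups.
\end{cor}

\begin{proof}
By Lemmas \ref{lem:straight} and \ref{lem:reversed}, the pullback on Chow rings
is standard. Its scalar is $\pm1$ by integrality, and is $1$ because $\alpha$ is
effective. The maps to $\mathbb{P}^{r-1}$ are given by the complete linear
systems of $\alpha$ and $\alpha'$, so the isomorphism descends to a linear map.
Each exceptional divisor is the only effective divisor in its class, so the
centers correspond.
\end{proof}

\section{Singular cohomology in rank at least four}\label{sec:higher}

Fix an isomorphism $f\colon\HH^\bullet(M')\to\HH^\bullet(M)$, and write
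$u_{F'}=f(x_{F'})$. The two matroids have the same $r$, $n$, and $\mu$, and $f$
restricts to an isomorphism of Chow rings. In this section, we use the top
cohomology to count the points on each line. The first lemma holds for all
$r\geq3$.

\begin{lem}\label{lem:transfer}
For each $F'\in\Lbar(M')$ there is a linear map $g_{F'}\colon T_{F'}\to N^\vee$
such that the component of $\pi f(x_{F'}\otimes\zeta)$ in
$A^1(M)\otimes\bigwedge^\bullet N^\vee$ is
$u_{F'}\otimes(\bigwedge g_{F'})(\zeta)$ for all
$\zeta\in\bigwedge^\bullet T_{F'}$. Moreover,
\begin{enumerate}
\item the image of $g_{F'}$ annihilates $e_G$ whenever $u_{F'}x_G\neq0$;
\item for a maximal chain $\mathcal F'$, the map
$\sum_kg_{F'_k}\colon\bigoplus_kD'_k\to N^\vee$ is injective, and
$\pi f(z_{\mathcal F'})$ is a non-zero multiple of the determinant of its image.
\end{enumerate}
\end{lem}

\begin{proof}
The component in question is annihilated by $f(I_{F'})$. By Lemma
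\ref{lem:ann}(2), it equals $u_{F'}\otimes g(\zeta)$ for a degree-preserving
linear map $g$. Apply $\pi f$ to
\[
(x_{F'}\otimes\zeta)(x_{F'}\otimes\eta)=x_{F'}\cdot(x_{F'}\otimes\zeta\wedge\eta)
\]
and compare the components in $A^2(M)\otimes\bigwedge^\bullet N^\vee$. As
$u_{F'}^2\neq0$, the map $g$ is multiplicative, which proves the first claim.
Part (1) is \eqref{eq:contract} for $z=f(x_{F'}\otimes t)$. Since $A^r(M)=0$,
\[
\pi f(z_{\mathcal F'})=\prod_k
\Big(u_{F'_k}\otimes({\textstyle\bigwedge}g_{F'_k})(\det D'_k)\Big).
\]
This is non-zero by Lemma \ref{lem:top}, which proves (2).
\end{proof}

\begin{thm}\label{thm:higher}
If $r\geq4$, then $M\cong M'$.
\end{thm}

\begin{proof}
Take a line $L'$ and a maximal chain with $F'_2=L'$. The space
$\bigoplus_{k\geq2}D'_k$ has dimension $n-|L'|-r+2$. Suppose the images of the
$g_{F'_k}$ with $k\geq2$ all annihilate one subspace of $N$ of dimension $h$.
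Then Lemma \ref{lem:transfer}(2) gives
\begin{equation}\label{eq:size}
|L'|\geq h-r+3 .
\end{equation}

First, let $f$ be standard on Chow rings, and identify the posets $\Lup$. By
Lemmas \ref{lem:transfer}(1) and \ref{lem:ann}(3), the images annihilate the
independent vectors $e_i$ for $i\in L$ and $e_{F_3},\dots,e_{F_{r-1}}$. So
$|L'|\geq|L|$, with equality by symmetry. For a point $i$ of $M$, it follows that
\[
\sum_{i'\in E'}|\mathcal P_i\cap\mathcal P_{i'}|
=\sum_{L\ni i}|L|=n-1+m_i>n .
\]
Some $\mathcal P_{i'}$ therefore shares two lines with $\mathcal P_i$, and it
equals $\mathcal P_i$ by Lemma \ref{lem:pencil}. The map $i\mapsto i'$ is
injective, hence bijective, and it extends the identification to the whole
lattices of flats.

Now let all middle flats be reversed, and write $M=P\setminus S$ and
$M'=P\setminus S'$ as in Lemma \ref{lem:reversed}. The partners
$F_2>\dots>F_{r-2}$ begin with a coline. By Lemma \ref{lem:transfer}(1), the
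images annihilate $e_{F_2},\dots,e_{F_{r-2}}$. They also annihilate $e_H$ for the
$q+1$ hyperplanes $H>F_2$. Indeed, $f_*p_{L'}=\lambda_{L'}q_{F_2}$ vanishes on
$f(I_{F'_k})$ but not on $x_H$, so $u_{F'_k}x_H\neq0$. These vectors span a space
of dimension $q+r-3$, and \eqref{eq:size} gives $|L'|\geq q$. So no line of $P$
contains two points of $S'$. Thus $|S|=|S'|\leq1$, and $M\cong M'$.
\end{proof}

\section{Singular cohomology in rank three}\label{sec:three}

We keep the isomorphism $f$, and now let $r=3$. The form
$(\xi,\eta)=\deg(\xi\eta)$ on $A^1(M)$ has the orthogonal basis $\alpha$,
$\{x_L\}$, where
\[
(\alpha,\alpha)=1,\qquad(x_L,x_L)=-1,\qquad x_i=\alpha-\sum_{L\ni i}x_L .
\]
Both matroids have the same number $b\geq3$ of lines. They also have the same
value of $\sum_L|L|=\mu+b+n-1$. The map $f$ multiplies the form by a scalar,
which is positive because of the signature. Hence the $u_{L'}$ are $b$ orthogonal
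vectors of negative square. We will identify them using $\HH^3$, and then read
off the points from the top cohomology.

\subsection{The top cohomology}
By Lemma \ref{lem:top}, $\pi$ identifies $\HH^{n+1}(M)$ with
\[
W=\sum_LW_L\subseteq{\textstyle\bigwedge^2}N,\qquad
W_L=e_L\wedge\spann(e_i : i\in L),\qquad\dim W_L=|L|-1 .
\]
Let $\Phi\colon W'\to W$ be the isomorphism induced by $f$.

\begin{lem}\label{lem:W}
\begin{enumerate}
\item If $W_L\cap W_K\neq0$ for distinct lines $L,K$, then $E=L\cup K$.
\item If $n\geq4$ and $\Phi(W'_{L'})=W_L$ for a bijection $L'\mapsto L$ of lines,
then $M\cong M'$.
\end{enumerate}
\end{lem}

\begin{proof}
Map $N$ to $\bigoplus_LW_L$ by $w\mapsto(e_L\wedge\sum_{i\in L}w_ie_i)_L$. The
$L$-component vanishes exactly when $w$ is constant on $L$, so the map is
injective. Since $\sum_{L\ni i}e_L\in\Q e_i$, its image lies in the kernel of
$\bigoplus_LW_L\to W$. That kernel has dimension $\sum_L(|L|-1)-\mu=n-1$, so it
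is $N$.

In (1), we obtain a non-constant $w$ which is constant on every line except
possibly $L$ and $K$. The lines through a point outside $L\cup K$ would force $w$
to be constant.

In (2), $\Phi$ induces an isomorphism of the kernels, whose dual
$N^\vee\to N'^\vee$ sends $D(L)$ to $D(L')$. For three distinct lines, the
elements of $(D(L_1)+D(L_2))\cap D(L_3)$ are supported on at most two points. So
this space is zero or of the form $\Q(\ell_i-\ell_j)$, and every pair $i,j$
arises from a triangle. Our map thus matches the vectors $\ell_i-\ell_j$ up to
scalars, and gives an isomorphism of the cycle matroids of the complete graphs on
$E$ and $E'$. By Whitney's theorem for $3$-connected graphs \cite{Oxl}, it comes
from a bijection $E\to E'$. This bijection sends each $L$ to $L'$.
\end{proof}

\subsection{Cohomology in degree three}

\begin{lem}\label{lem:H3}
The space $\HH^3(M)$ is spanned by classes which are each annihilated by all but
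at most one of the $x_L$.
\end{lem}

\begin{proof}
For a cycle $z=\sum x_F\otimes t_F$, put
$s_{ij}=\langle t_i,e_j\rangle+\langle t_j,e_i\rangle$. By \eqref{eq:cycle},
\[
\sum_{\{i,j\}\subseteq L}s_{ij}=\sum_{i\in L}\langle t_i,e_L\rangle
=-\langle t_L,e_L\rangle=0 .
\]
For distinct $i,j,k\in L$ and $t=\ell_j-\ell_k$, consider the sum of cycles
\[
z_{ijk}=x_i\otimes t+\sum_{K\ni i,\ K\neq L}x_K\otimes t ,
\]
where $K$ runs over lines. It is annihilated by $x_K$ for every line $K\neq L$.
This is clear if $i\notin K$. If $i\in K$, then
$x_Kz_{ijk}=(x_i+x_K)(x_K\otimes t)$, and $x_i+x_K\in I_K$ by Lemma
\ref{lem:ann}(1).

The only non-zero values of $s$ for $z_{ijk}$ are $s_{ij}=1$ and $s_{ik}=-1$.
Subtracting multiples of these cycles from $z$, we may assume all $s_{ij}=0$. The
matrix $\langle t_i,e_j\rangle$ is then skew-symmetric with zero row sums, so it
defines an element of $\bigwedge^2N^\vee$. Subtracting its boundary makes every
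$t_i$ zero. Now \eqref{eq:cycle} gives $t_L\in T_L$, and each cycle
$x_L\otimes t_L$ is annihilated by the other $x_K$.
\end{proof}

Call a line \textbf{short} if it has two points and \textbf{long} otherwise. Let
$s$ be the number of short lines of $M$. Define
\[
\theta\colon A^1(M)\otimes N\to\HH^3(M)^\vee,\qquad
\theta(u\otimes w)(z)=\deg\langle\pi(uz),w\rangle ,
\]
and put $N_u=\{w\in N : \theta(u\otimes w)=0\}$. By \eqref{eq:contract}, the
kernel of $\theta$ contains every $x_F\otimes e_F$. It also contains
$x_L\otimes e_i$ for a short line $L=\{i,j\}$. Indeed, the value on $z$ is
$\langle t_i+t_j-t_L,e_i\rangle$, and \eqref{eq:cycle} gives
$\langle t_i,e_i\rangle=0$ and
$\langle t_j,e_i\rangle=\langle t_j,e_L\rangle=-\langle t_L,e_j\rangle
=\langle t_L,e_i\rangle$.

\begin{lem}\label{lem:count}
We have $\sum_{L'}\dim N_{u_{L'}}\geq b+s$.
\end{lem}

\begin{proof}
The elements of $\ker\theta$ just listed include $b+s$ independent ones in
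$\spann(x_L)\otimes N$. The $\alpha$-components of the $x_i\otimes e_i$ span $N$.
So $\dim\ker\theta\geq b+s+n-1$, and $\ker\theta$ meets
$\spann(u_{L'})\otimes N$ in dimension at least $b+s$.

Suppose $\sum u_{L'}\otimes w_{L'}\in\ker\theta$. By Lemma \ref{lem:H3} for $M'$,
the space $\HH^3(M)$ is spanned by classes on each of which all but at most one
of the functionals $\theta(u_{L'}\otimes w_{L'})$ vanish. Their sum is zero, so
they all vanish. The intersection above is therefore
$\bigoplus u_{L'}\otimes N_{u_{L'}}$.
\end{proof}

For a point $i$, define
\[
y_i=\alpha-\sum_{L\ni i\text{ long}}x_L=x_i+\sum_{L\ni i\text{ short}}x_L .
\]
The second expression shows that $e_i\in N_{y_i}$.

\begin{lem}\label{lem:vectors}
Suppose $E$ is not the union of two lines. Then each $u_{L'}$ is a multiple of
some $x_L$, or of some $y_i$ with $i$ on at least two long lines. Every $x_L$
with $L$ short occurs.
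\end{lem}

\begin{proof}
Let $u=a\alpha-\sum c_Lx_L$ have negative square, and let $w\in N_u$. Evaluating
on the cycles $x_F\otimes t$ shows that $w$ annihilates $T_F$ whenever
$(u,x_F)\neq0$. Thus $w$ is constant on $E\setminus L$ if $c_L\neq0$. It is also
constant on $L\setminus j$ for every $L\ni j$ if
$(u,x_j)=a-\sum_{L\ni j}c_L\neq0$. There are two cases.

\textit{Type A: exactly one $c_L$ is non-zero.} Then $|c_L|>|a|$, so
$(u,x_j)\neq0$ for $j\in L$. Hence $\dim N_u\leq2$ if $L$ is short, and
$N_u\subseteq\Q e_L$ if $L$ is long.

\textit{Type B: at least two $c_L$ are non-zero.} The complements of any two
lines meet. So if $N_u\neq0$, the lines with $c_L\neq0$ pass through a common
point $i$, and $N_u=\Q e_i$. For a long line $L\ni i$ and $j\in L\setminus i$,
the vector $e_i$ is not constant on $L\setminus j$. Hence $(u,x_j)=0$, that is,
$c_L=a$.

The plane $\spann(\alpha,x_L)$ has signature $(1,1)$, so it contains at most one
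$u_{L'}$. Therefore equality holds in Lemma \ref{lem:count}. Every $N_{u_{L'}}$
is non-zero, and every short line carries a vector $u_{L'}$ of type A.

Suppose some $u_{L'}$ has type A with $a\neq0$. Then $(u_{L'},x_j)\neq0$ for all
points $j$. Lemma \ref{lem:transfer} gives $g_{L'}=0$, and then
$D(E'\setminus L')=0$. So $|L'|=n-1$, and the sizes of the lines of $M'$ sum to
$3n-3$. But each point of $M$ lies on at least three lines, so $\sum|L|\geq3n$.
This is a contradiction, so the vectors of type A are multiples of the $x_L$.
Those of type B are orthogonal to $x_L$ for all short $L$, so they are multiples
of the $y_i$.
\end{proof}

\subsection{Reconstruction}
We use the de Bruijn--Erd\H{o}s theorem \cite{dBE}: a simple matroid of rank
three has at least as many lines as points, with equality only for projective
planes and for matroids in which a line contains all but one point.

\begin{thm}\label{thm:three}
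If $r=3$, then either $M\cong M'$, or $M$ is a projective plane,
$M'\cong M^{\mathrm{op}}$, and each $u_{L'}$ is a multiple of some $x_i$.
\end{thm}

\begin{proof}
Suppose first that both ground sets are unions of two lines. For disjoint lines
of sizes $k,l$, we have $n=k+l$, $b=kl+2$, and $\sum|L|=2kl+n$. For meeting lines
of sizes $k+1,l+1$, we have $n=k+l+1$, $b=kl+2$, and $\sum|L|=2kl+n+1$. So $n$,
$b$, and $\sum|L|$ determine the matroid. Otherwise, replacing $f$ by $f^{-1}$ if
necessary, we may assume that $E$ is not the union of two lines. (The replacement
is never needed when both matroids are projective planes.) In particular,
$n\geq5$.

Fix $L'$. Put $F=L$ if $u_{L'}\in\Q x_L$, and $F=i$ if $u_{L'}\in\Q y_i$, so that
$e_F\in N_{u_{L'}}$. Let $R\subseteq N$ be the annihilator of $g_{L'}(T_{L'})$.
Since $T_{L'}=D(E'\setminus L')$, Lemma \ref{lem:transfer}(2) gives
$\dim R=|L'|$. If $G'$ is $L'$ or one of its points, and $t\in T_{G'}$, then
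\[
0=\theta(u_{L'}\otimes e_F)\big(f(x_{G'}\otimes t)\big)
=(u_{L'},u_{G'})\,\langle g_{G'}(t),e_F\rangle ,
\]
and the first factor is non-zero. By Lemma \ref{lem:transfer}(2),
$\Phi(e_{i'}\wedge e_{L'})$ is therefore the determinant of a plane which
contains $e_F$ and lies in $R$. Comparing dimensions,
$\Phi(W'_{L'})=e_F\wedge R$.

By Lemma \ref{lem:transfer}(1), $R$ contains $e_G$ whenever
$(u_{L'},x_G)\neq0$. If $F=L$, this includes all points of $L$. If $F=i$, it
includes the long lines through $i$ and the second point of each short line
through $i$. Hence
\begin{equation}\label{eq:W}
\begin{aligned}
&\Phi(W'_{L'})\supseteq W_L&&\text{if }u_{L'}\in\Q x_L,\\
&\Phi(W'_{L'})\supseteq W_K\text{ for all short }K\ni i,
\text{ and }|L'|\geq m_i\geq3,&&\text{if }u_{L'}\in\Q y_i .
\end{aligned}
\end{equation}

Let $Z$ be the set of points $i$ for which $y_i$ occurs. If $Z=\emptyset$, then
the inclusions in \eqref{eq:W} are equalities, because $\sum|L'|=\sum|L|$. Lemma
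\ref{lem:W}(2) gives $M\cong M'$.

Suppose $Z\neq\emptyset$. Let $\mathcal B$ be the set of lines $L$ for which
$x_L$ does not occur, so that $|\mathcal B|=|Z|$. By orthogonality, $\mathcal B$
contains every long line meeting $Z$. One point of $Z$ gives $|\mathcal B|\geq2$,
and then two points give $|\mathcal B|\geq3$. By \eqref{eq:W}, $M'$ has at least
three long lines, so $E'$ is not the union of two lines. If a short line $K$ met
$Z$, then $W_K$ would lie in two different spaces $\Phi(W'_{L'})$, contradicting
Lemma \ref{lem:W}(1) for $M'$. So every line meeting $Z$ lies in $\mathcal B$.

If $Z\neq E$, choose $j\notin Z$ such that $Z\cup j$ has rank three. It spans at
least $|Z|+1$ lines, all of which meet $Z$. This is impossible, so $Z=E$. Thus
$b=n$ and all lines are long, so $M$ is a projective plane and $y_i=x_i$.
Composing $f$ with the isomorphism of Proposition \ref{prop:dual} puts us in the
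case $Z=\emptyset$ for $M^{\mathrm{op}}$. Therefore $M'\cong M^{\mathrm{op}}$.
\end{proof}

\section{The classification of singular cohomology rings}
\label{sec:classification}

It remains to allow parallel elements, small rank, and integer coefficients.

\begin{thm}\label{thm:main}
Let $M$ and $M'$ be loopless matroids.
\begin{enumerate}
\item The rings $\HH^\bullet(X_{\Sigma_M};\Z)$ and
$\HH^\bullet(X_{\Sigma_{M'}};\Z)$ are isomorphic if and only if $|E|=|E'|$ and
the simplifications of $M$ and $M'$ are isomorphic.
\item The rings $\HH^\bullet(M)$ and $\HH^\bullet(M')$ are isomorphic if and
only if $|E|=|E'|$ and the simplifications are either isomorphic or dual
projective planes.
\end{enumerate}
\end{thm}

\begin{proof}
As in \cite{Bin}, ground sets are non-empty. If the simplification $M^s$ has $p$
fewer elements than $M$, then
$X_{\Sigma_M}\cong X_{\Sigma_{M^s}}\times(\mathbb C^*)^p$
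\cite[Section 3]{Bin}. With Proposition \ref{prop:dual}, this shows that the
conditions are sufficient.

For the converse, the rays of $\Sigma_{M^s}$ generate the ambient lattice. The
quotient construction \cite[Chapter 5]{CLS} therefore presents
$X_{\Sigma_{M^s}}$ as the quotient of a $2$-connected space by a freely acting
torus, whose character group is the Picard group. So
$\HH^1(X_{\Sigma_{M^s}};\Z)=0$, and $\HH^2(X_{\Sigma_{M^s}};\Z)$ is the integral
form of $A^1(M^s)$. By the K\"unneth formula, with either choice of coefficients,
$p$ is the rank of $\HH^1(X_{\Sigma_M})$, and the quotient by the ideal that
$\HH^1$ generates is the cohomology ring of $X_{\Sigma_{M^s}}$. We may therefore
assume that both matroids are simple.

The rational ring determines $r$ through the subring generated by $\HH^2$, and
then $n$ through its top degree $n+r-2$. These numbers determine a simple matroid
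of rank at most two. In higher rank, (2) follows from Theorems \ref{thm:higher}
and \ref{thm:three}.

For (1), we must exclude the second alternative of Theorem \ref{thm:three} when
$f$ is integral. In that case $f$ is an isometry of the unimodular lattices
$\HH^2$, so $(u_{L'},u_{L'})=-1$. If $M$ is a plane of order $q$ and
$u_{L'}=cx_i$, then $c\in\Z$ and $(u_{L'},u_{L'})=-qc^2\leq-2$, a contradiction.
\end{proof}

\end{document}
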